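\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE Invariant forms and pullbacks of cohomology\\[2mm] between flag manifolds}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An inclusion of semisimple complex Lie algebras, with compatible Borel subalgebras, determines an embedding $G/B\hookrightarrow\wt G/\wt B$ of flag manifolds. Tsanov characterized the line bundles on $\wt G/\wt B$ for which the pullback of cohomology to $G/B$ is nonzero. We give a short proof of his criterion in full generality. The proof compares two invariant vector-valued differential forms at the base point. This gives an equality of two pure tensors, from which both directions of the criterion can be read off, as well as a formula for the pullback. Lie algebra cohomology, harmonic theory and the Peter-Weyl theorem are not used.
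\end{abstract}

\section*{Introduction}

By the Borel-Weil-Bott theorem, the cohomology of a line bundle on a complete flag manifold is either zero or an irreducible representation. Restriction to the flag manifold of a subgroup therefore gives a map between irreducible representations of two different groups. This paper is concerned with the theorem of Tsanov \cite{Tsanov} which decides when that map is nonzero.

We first fix notation, keeping close to \cite{Tsanov}. Let $G$ be a connected, simply connected, semisimple complex Lie group, with a Borel subgroup $B$ and a maximal compact subgroup $K$. Then $T=K\cap B$ is a maximal torus of $K$, and the flag manifold is $X=G/B=K/T$. We write $\mk g$ and $\mk b$ for the Lie algebras of $G$ and $B$, $\mk h$ for the complexified Lie algebra of $T$, and $\mk n=[\mk b,\mk b]$. Let $\mc P$, $\mc P^+$, $\Delta^+$ and $\mc W$ be the weight lattice, the dominant weights, the roots of $\mk n$ and the Weyl group. The Killing form gives an inner product $(\,,)$ on the real span of $\mc P$. The sum of the roots in a set $\Phi\subset\Delta^+$ is written $\langle\Phi\rangle$, and $\rho=\frac12\langle\Delta^+\rangle$. For $w\in\mc W$ put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and $\Phi_w=\{\alpha\in\Delta^+: w\alpha\notin\Delta^+\}$. The length of $w$ is $l(w)=\#\Phi_w$, and
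\begin{equation}\label{dot}
w^{-1}\cdot\nu=w^{-1}\nu-\langle\Phi_w\rangle\qquad(\nu\in\mc P).
\end{equation}
We call $\lambda\in\mc P$ regular if $w\cdot\lambda\in\mc P^+$ for some $w$; this $w$ is then unique and is written $w_\lambda$. The irreducible $G$-module of highest weight $\nu$ is $V(\nu)$, and $M^\lambda$ is the $\lambda$-weight space of a module $M$. Finally, $\mc O(\lambda)$ is the sheaf of holomorphic sections of $\mc L_{-\lambda}=G\times_B\CC_{-\lambda}$, and $H=\bigoplus_qH^q$ stands for total cohomology.

\begin{theorem}[Borel-Weil-Bott, \cite{Bott}]\label{BWB}
If $\lambda$ is regular, then $H(X,\mc O(\lambda))$ is isomorphic to $V(w_\lambda\cdot\lambda)^*$ and lies in degree $l(w_\lambda)$. Otherwise it is zero.
\end{theorem}

Now let $\mk g$ be a subalgebra of a semisimple complex Lie algebra $\wt{\mk g}$. Objects attached to $\wt{\mk g}$ carry a tilde. A Borel subalgebra $\wt{\mk b}\supset\mk b$ gives an embedding $\varphi:X\hookrightarrow\wt X$. If $\wt\lambda\in\wt{\mc P}$ restricts to $\lambda\in\mc P$, we obtain a map of $G$-modules
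$$
\pi^{\wt\lambda}:H(\wt X,\wt{\mc O}(\wt\lambda))\longrightarrow H(X,\mc O(\lambda)).
$$
When it is nonzero, the image of its dual is an irreducible $G$-submodule of an irreducible $\wt G$-module, known as a \emph{cohomological component}.

This notion is due to Dimitrov and Roth \cite{DR}. They treated the diagonal embedding $X\hookrightarrow X\times X$, for which $\pi^{\wt\lambda}$ is a cup product, and characterized nonvanishing by a partition of inversion sets. The diagonal case has since been studied further by Francone and Ressayre \cite{FR}. For an arbitrary embedding, the criterion for nonvanishing is Theorem 2.2 of \cite{Tsanov}, restated below as Theorem \ref{main}. We know of no proof of the general criterion other than the original one. That proof identifies the Dolbeault complex with a Lie algebra cochain complex, passes to representative functions on $K$ by the Peter-Weyl theorem, and applies Kostant's determination of the kernel of the Laplacian \cite[Theorem 5.14]{Kostant}. It then analyzes the restriction of matrix coefficients from $\wt K$ to $K$.

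Our proof dispenses with these steps. It rests on the following observation, in which $V=V(w_\lambda\cdot\lambda)$ and forms have coefficients in $\mc L_{-\lambda}$.

\medskip
\emph{Two closed, $K$-invariant, $V$-valued Dolbeault forms on $X$ which are cohomologous are equal.}
\medskip

\noindent
The definition of $\pi^{\wt\lambda}$ supplies two such forms. Their equality at the base point is formula (\ref{key}), and the criterion is immediate from it. No formula for $\db$ is needed, only its equivariance. Apart from basic facts on finite dimensional representations, we quote Dolbeault's theorem and Theorem \ref{BWB}. The latter already underlies the formulation of the problem, and Remark \ref{Casimir} proves directly the one consequence of it that we use.

The ingredients are classical. Lemma \ref{weight} goes back to Kostant \cite[\S5]{Kostant}; see also Cartier \cite{Cartier}. Frobenius reciprocity was applied to this setting by Bott \cite{Bott}, and the averaging of forms is \'E.~Cartan's method, see \cite{CE}. That multiplicity one forces a cochain to be closed and not exact is familiar from algebraic proofs of Kostant's theorem. The components of our invariant form are the representatives used by Tsanov, whose argument also exploits the one-dimensional weight space of Lemma \ref{weight}. What we add is the direct comparison leading to (\ref{key}), and the resulting formula for the pullback.

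There are three parts. Part 1 concerns a single flag manifold and constructs the invariant form. Part 2 proves the criterion and the formula. Part 3 illustrates them in two known cases.

\section{Preliminaries}

Throughout this part $\lambda$ is a regular weight, and
$$
w=w_\lambda,\qquad \mu=w\cdot\lambda,\qquad V=V(\mu).
$$

\subsection{A weight of multiplicity one}

Choose a basis of root vectors of $\mk n$. The wedge products of the dual basis form a basis $\{e^*_{-\Phi}:\Phi\subset\Delta^+\}$ of $\Lambda\mk n^*$, in which $e^*_{-\Phi}$ has weight $-\langle\Phi\rangle$. Put $e=e^*_{-\Phi_w}$, and fix a nonzero vector $v\in V$ of the extreme weight $w^{-1}\mu=\lambda+\langle\Phi_w\rangle$.

\begin{lemma}\label{weight}
Let $\nu\in\mc P^+$. Among the weights of $\Lambda\mk n^*\otimes V(\nu)$, the weight $w^{-1}\cdot\nu$ has the largest inner product with $\lambda+\rho$, and it has multiplicity one. In particular,
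$$
(\Lambda\mk n^*\otimes V)^\lambda=\CC\,e\otimes v.
$$
\end{lemma}

\begin{proof}
We maximize the inner product in each tensor factor, using that $w(\lambda+\rho)=\mu+\rho$ is strictly dominant. For $\alpha\in\Delta^+$, the number $(\alpha,\lambda+\rho)=(w\alpha,\mu+\rho)$ is negative if $\alpha\in\Phi_w$ and positive otherwise. So $(-\langle\Phi\rangle,\lambda+\rho)$ is largest exactly for $\Phi=\Phi_w$. For a weight $\eta$ of $V(\nu)$, the number $(\eta,\lambda+\rho)=(w\eta,\mu+\rho)$ is largest exactly for $w\eta=\nu$, and this $\eta$ has multiplicity one. By (\ref{dot}), the two maximizing weights add up to $w^{-1}\cdot\nu$. The last assertion is the case $\nu=\mu$.
\end{proof}

\subsection{Invariant forms on the flag manifold}

Let $(A,\db)$ be the Dolbeault complex of smooth $(0,q)$-forms on $X$, $q\geq0$, with coefficients in $\mc L_{-\lambda}$. By Dolbeault's theorem its cohomology is $H(X,\mc O(\lambda))$, compatibly with holomorphic pullbacks. The action of $K$ on $A$ commutes with $\db$.

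For a finite dimensional $G$-module $M$, we call the elements of $A\otimes M$ \emph{$M$-valued forms}, and those fixed by $K$ \emph{invariant}. The operator $\db$ acts on the first factor. A linear map $p$ defined on $M$ acts on the second factor, and we write $p\theta$ for $(1\otimes p)\theta$. Thus $\theta$ is exact if and only if $f\theta\in A$ is exact for every $f\in M^*$.

At the base point $x_o\in X$, the complexified tangent space is $\mk g/\mk h$, and its antiholomorphic part is $\mk b/\mk h\cong\mk n$. So the value of an $M$-valued form at $x_o$ lies in the $T$-module $\Lambda\mk n^*\otimes\CC_{-\lambda}\otimes M$. An invariant section of a homogeneous bundle on $K/T$ is determined by its value at $x_o$, which can be any $T$-fixed vector. Hence evaluation at $x_o$ is an isomorphism of graded spaces
\begin{equation}\label{Frob}
(A\otimes M)^K\;\cong\;(\Lambda\mk n^*\otimes M)^\lambda .
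\end{equation}
Let $\omega$ be the invariant $V$-valued form with $\omega(x_o)=e\otimes v$.

\begin{prop}\label{form}
{\rm (a)} The form $\omega$ is closed, and every exact invariant $V$-valued form is zero.

{\rm (b)} The map $V^*\to H(X,\mc O(\lambda))$, $f\mapsto[f\omega]$, is an isomorphism of $G$-modules.
\end{prop}

\begin{proof}
By (\ref{Frob}) and Lemma \ref{weight}, the complex $(A\otimes V)^K$ is one-dimensional, so $\db$ vanishes on it. In particular $\omega$ is closed. If $\theta=\db\eta$ is an invariant $V$-valued form, then averaging over $K$ gives $\theta=\db\int_Kk\eta\,dk$. The integral belongs to $(A\otimes V)^K$, so $\theta=0$. This proves (a).

The map in (b) is $K$-equivariant, hence $G$-equivariant. It is nonzero because $\omega$ is not exact, by (a). Its source is irreducible, and so is its target by Theorem \ref{BWB}.
\end{proof}

\section{Embeddings and pullbacks: general results}

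Let $\mk g\subset\wt{\mk g}$ be semisimple complex Lie algebras with Borel subalgebras $\mk b\subset\wt{\mk b}$, and let $G\to\wt G$ be the induced homomorphism of simply connected groups. As in \cite[\S2]{Tsanov}, choose the maximal compact subgroup $\wt K$ to contain the image of $K$. Then $\mk h\subset\wt{\mk h}$ and $\mk n\subset\wt{\mk n}$. The embedding $\varphi:X\to\wt X$ sends $x_o$ to $\wt x_o$, and on the antiholomorphic tangent spaces at these points it induces the inclusion $\mk n\subset\wt{\mk n}$. At the base point, the pullback of forms is therefore the restriction map
$$
\varphi_o^*:\Lambda\wt{\mk n}^*\longrightarrow\Lambda\mk n^* .
$$

\subsection{The nonvanishing criterion}

Let $\wt\lambda\in\wt{\mc P}$ and $\lambda=\wt\lambda|_{\mk h}$. We take both weights to be regular, since otherwise the source or the target of $\pi^{\wt\lambda}$ is zero. Part 1 attaches the data $w,\mu,V,e,v,\omega$ to $\lambda$, and likewise $\wt w,\wt\mu,\wt V,\wt e,\wt v,\wt\omega$ to $\wt\lambda$. Explicitly,
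$$
V=V(w\cdot\lambda),\qquad \wt V=\wt V(\wt w\cdot\wt\lambda),\qquad e=e^*_{-\Phi_w},\qquad \wt e=\wt e^{\,*}_{-\Phi_{\wt w}},
$$
and $\wt v\in\wt V$ is an extreme vector of weight $\wt\lambda+\langle\Phi_{\wt w}\rangle$. Let $\mk U(\mk g)\wt v$ be the $G$-submodule of $\wt V$ that it generates.

\begin{theorem}[Tsanov, \cite{Tsanov}]\label{main}
We have $\pi^{\wt\lambda}\neq0$ if and only if both of the following hold:

{\rm (i)} $\varphi_o^*(\wt e)=ae$ for some $a\in\CC\setminus\{0\}$;

{\rm (ii)} $\Hom_G(V,\mk U(\mk g)\wt v)\neq0$.
\end{theorem}

\begin{proof}
By Proposition \ref{form}(b), we may regard $\pi^{\wt\lambda}$ as a $G$-map $\wt V^*\to V^*$. Let $j:V\to\wt V$ be its dual. This means that $[f\varphi^*\wt\omega]=[fj\omega]$ for all $f\in\wt V^*$. In other words, the invariant $\wt V$-valued form $\varphi^*\wt\omega-j\omega$ on $X$ is exact. Any $G$-map $p:\wt V\to V$ sends it to an exact invariant $V$-valued form, which is zero by Proposition \ref{form}(a). Evaluating at $x_o$, we get
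\begin{equation}\label{key}
\varphi_o^*(\wt e)\otimes p(\wt v)=e\otimes pj(v)\qquad\text{for all }p\in\Hom_G(\wt V,V).
\end{equation}
By complete reducibility, (ii) holds if and only if $p(\wt v)\neq0$ for some such $p$.

If (i) and (ii) hold, the left side of (\ref{key}) is nonzero for some $p$, and so $j\neq0$. Conversely, if $j\neq0$, then $j$ is injective and we can choose $p$ with $pj={\rm id}_V$. Then (\ref{key}) reads $\varphi_o^*(\wt e)\otimes p(\wt v)=e\otimes v$. Hence $\varphi_o^*(\wt e)$ is a nonzero multiple of $e$ and $p(\wt v)\neq0$, which are (i) and (ii).
\end{proof}

\subsection{A corollary and two remarks}

Formula (\ref{key}) determines the pullback itself. Let $P:\wt V\to\wt V$ be the $G$-equivariant projection onto the $V$-isotypic component, and let $j=(\pi^{\wt\lambda})^*$ as above.

\begin{coro}\label{formula}
We have $e\otimes j(v)=\varphi_o^*(\wt e)\otimes P(\wt v)$. Consequently $\pi^{\wt\lambda}\neq0$ if and only if $\varphi_o^*(\wt e)\neq0$ and $P(\wt v)\neq0$. In that case $j(v)=aP(\wt v)$, the module $V$ occurs exactly once in $\mk U(\mk g)\wt v$, and this copy is the cohomological component.
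\end{coro}

\begin{proof}
Write $P=\sum_s i_sp_s$ with $G$-maps $p_s:\wt V\to V$ and $i_s:V\to\wt V$. Apply $i_s$ to (\ref{key}) for $p=p_s$ and sum over $s$. Since $Pj=j$, this gives the formula. If $j\neq0$, then $j(V)=\mk U(\mk g)P(\wt v)=P(\mk U(\mk g)\wt v)$, which is the whole $V$-isotypic component of $\mk U(\mk g)\wt v$.
\end{proof}

\begin{remark}
A section $f\in\wt V^*=H^0(\wt X,\wt{\mc O}(\wt\mu))$ vanishes at $g\wt w^{-1}\wt B$ exactly when $f(g\wt v)=0$. So the restrictions of these sections to the closure of the $G$-orbit of $\wt w^{-1}\wt B$ form the module $(\mk U(\mk g)\wt v)^*$, and (ii) says that this module contains $V^*$. This gives the geometric version of the criterion, \cite[Theorem 2.2$'$]{Tsanov}.
\end{remark}

\begin{remark}\label{Casimir}
The proof of Theorem \ref{main} uses Theorem \ref{BWB} only for the surjectivity in Proposition \ref{form}(b). This too follows from Lemma \ref{weight}, by the standard Casimir argument (compare \cite{CO}), as we now check.

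The $G$-module $H=H(X,\mc O(\lambda))$ is finite dimensional, because $X$ is compact. An irreducible submodule $V(\nu)^*\subset H$ gives a nonzero invariant class in $H\otimes V(\nu)$. Since $\dim H<\infty$, the space of exact forms is closed in the $C^\infty$ topology. Averaging a representative therefore yields an invariant $V(\nu)$-valued form $\theta\neq0$ in the same class. By (\ref{Frob}), $\lambda$ is a weight of $\Lambda\mk n^*\otimes V(\nu)$, and Lemma \ref{weight} gives
$$
|\mu+\rho|^2=(\lambda+\rho,\lambda+\rho)\leq(w^{-1}(\nu+\rho),\lambda+\rho)=(\nu+\rho,\mu+\rho).
$$
Local sections of $\mc O(\lambda)$ are holomorphic functions on open subsets of $G$ with $F(gb)=\lambda(b)F(g)$. They are highest weight vectors of weight $\lambda$ for the right action of $\mk g$. The left and right actions of the Casimir element coincide, so it acts on $\mc O(\lambda)$, and hence on $H$, by $|\lambda+\rho|^2-|\rho|^2$. Thus $|\nu+\rho|=|\mu+\rho|$, and the displayed inequality forces $\nu=\mu$. Then $\theta$ is a multiple of $\omega$, so our submodule is the image of $f\mapsto[f\omega]$. As $H$ is the sum of its irreducible submodules, this map is surjective.
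\end{remark}

\section{Two special cases}

Both nonvanishing statements below are derived from the criterion in \cite[\S3]{Tsanov}. We recall the derivations, and add what Corollary \ref{formula} says about the maps.

\subsection{The diagonal embedding}

Let $\wt G=G\times G$, $\wt K=K\times K$ and $\wt\lambda=(\lambda_1,\lambda_2)$, with $\lambda_1$, $\lambda_2$ and $\lambda=\lambda_1+\lambda_2$ regular. Write $w_i,e_i,v_i$ for the data attached to $\lambda_i$. Then $\wt v=v_1\otimes v_2$ and $\varphi_o^*(\wt e)=\pm e_1\wedge e_2$, so (i) is the condition
$$
\Phi_w=\Phi_{w_1}\sqcup\Phi_{w_2}.
$$
If it holds, $\wt v$ has $\mk h$-weight $\lambda+\langle\Phi_w\rangle=w^{-1}\mu$. Kumar \cite[Theorem 2.10]{Kumar} proved that, for extreme vectors $v_1,v_2$ of irreducible $G$-modules, $\mk U(\mk g)(v_1\otimes v_2)$ contains the irreducible module which has the weight of $v_1\otimes v_2$ as an extreme weight. So (i) implies (ii), and the displayed condition is equivalent to the nonvanishing of the cup product, as found by Dimitrov and Roth \cite{DR}. The dual of the cup product is then given by $v\mapsto\pm P(v_1\otimes v_2)$.

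\subsection{The adjoint representation of $\mk{sl}_2$}

Embed $\mk g=\mk{sl}_2$ in $\wt{\mk g}=\mk{sl}(\mk g)$ by the adjoint representation, and let $\wt{\mk b}$ be the stabilizer of the flag $\mk n\subset\mk b\subset\mk g$. Let $\alpha$ be the positive root of $\mk g$ and let $h$ span $\mk h$. Take $\wt V=S^m\mk g$, and let $\wt w$ be the simple reflection exchanging the lines $\mk n$ and $\mk h$. Then $\wt v=h^m$, $\lambda=-\alpha$ and $V=\CC$. Condition (i) holds because $[\mk n,h]\neq0$.

The maps $p:S^m\mk g\to\CC$ correspond to the invariant homogeneous polynomials $x\mapsto p(x^m)$ of degree $m$ on $\mk g$. The invariant polynomials are generated by the Killing form, which does not vanish at $h$. Hence $\pi^{\wt\lambda}\neq0$ exactly when $m$ is even, and the dual map is then $v\mapsto aP(h^m)$. For odd $m$, condition (i) holds and (ii) fails.

\begin{thebibliography}{9}

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. {\bf 66} (1957), 203--248.

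\bibitem{Cartier} P. Cartier, \emph{Remarks on ``Lie algebra cohomology and the generalized Borel-Weil theorem'', by B. Kostant}, Ann. of Math. {\bf 74} (1961), 388--390.

\bibitem{CO} W. Casselman and M. S. Osborne, \emph{The $\mk n$-cohomology of representations with an infinitesimal character}, Compositio Math. {\bf 31} (1975), 219--227.

\bibitem{CE} C. Chevalley and S. Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. {\bf 63} (1948), 85--124.

\bibitem{DR} I. Dimitrov and M. Roth, \emph{Cup products of line bundles on homogeneous varieties and generalized PRV components of multiplicity one}, Algebra Number Theory {\bf 11} (2017), 767--815; arXiv:0909.2280.

\bibitem{FR} L. Francone and N. Ressayre, \emph{Intersection multiplicity one for the Belkale-Kumar product in $G/B$}, arXiv:2312.02574.

\bibitem{Kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. {\bf 74} (1961), 329--387.

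\bibitem{Kumar} S. Kumar, \emph{Proof of the Parthasarathy-Ranga Rao-Varadarajan conjecture}, Invent. Math. {\bf 93} (1988), 117--130.

\bibitem{Tsanov} V. V. Tsanov, \emph{Embeddings of semisimple complex Lie groups and cohomological components of modules}, arXiv:1005.4225.

\end{thebibliography}

\end{document}
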